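\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dt}{{\scriptscriptstyle\bullet}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\rss}{{\rm rss}}
\newcommand{\gen}{{\rm gen}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
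\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\newcommand{\SO}{{\rm SO}}

\begin{document}

\title[The Zassenhaus variety without the standard hypotheses]{The Zassenhaus variety of a reductive Lie algebra without the standard hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary connected reductive group over an algebraically closed field of characteristic $p>0$, and let $Z$ be the centre of the enveloping algebra $U$ of its Lie algebra. We prove that ${\rm Frac}(Z)$ is rational and that the divisor class group of $Z$ is $(\mathbb Z/2)^m$. Here $m=0$ for odd $p$, and for $p=2$ it is the number of direct factors ${\rm SO}_{2n+1}$, $n\ge1$, of $G$. This answers a question of J.~Alev for all reductive groups and determines exactly when the factoriality conjecture of A.~Braun and C.~Hajarnavis holds. R.~Tange had proved rationality and factoriality under Jantzen's standard hypotheses. We also show that every height one prime of $U$ is generated by a normal element.
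\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\g$ be the Lie algebra of a connected reductive $k$-group $G$. We write $U$ for the enveloping algebra of $\g$ and $Z$ for the centre of $U$. By the work of Zassenhaus \cite{Z}, $Z$ is a finitely generated normal domain of dimension $\dim\g$ over which $U$ is a finite module. The central characters of the simple $\g$-modules are the points of its maximal spectrum $\cZ$, the \emph{Zassenhaus variety}.

We are concerned with two statements about this variety, which are recorded for arbitrary $G$ in \cite{PT}:
\begin{enumerate}[(A)]
\item $\cZ$ is rational.
\item $Z$ is a unique factorisation domain.
\end{enumerate}
The first is a question of Alev and the second a conjecture of Braun and Hajarnavis \cite{BH}. Premet and Tange \cite{PT} proved both for $\mathfrak{gl}_n$, and for $\mathfrak{sl}_n$ with $p\nmid n$. Tange \cite{T} then proved both under the \emph{standard hypotheses}: the derived group is simply connected, $p$ is good, and $\g$ has a nondegenerate invariant bilinear form. He showed more precisely that $\cZ$ is equivariantly birational to the Frobenius twist of $\g^*$. Braun \cite{B1} gave a different proof of Tange's factoriality theorem, together with a general criterion for factoriality. In \cite{B2} he proved (B) for $\mathfrak{sl}_n$, $\mathfrak{pgl}_n$ and $\mathfrak{psl}_n$ with $p\mid n$, with the exception of $\mathfrak{pgl}_2$. Shu and Zeng \cite{SZ} have extended (A) to finite $W$-algebras, again under the standard hypotheses.

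Here we settle both problems for every $G$ and every $p$. Statement (A) is always true (Theorem~\ref{thm.rat}). The divisor class group of $Z$ is
$$\Cl(Z)\cong(\ZZ/2)^m,$$
where $m=0$ if $p\neq2$, and $m$ is the number of direct factors $\SO_{2n+1}$, $n\geq1$, of $G$ if $p=2$ (Theorem~\ref{thm.cl}). So (B) holds in all odd characteristics and for all simply connected groups, and $\mathfrak{pgl}_2$ is the first member of the only family of counterexamples. The proofs also give (A) and (B) for central quotients such as $\mathfrak{psl}_n$. The rationality of $\cZ$ for $\mathfrak{sl}_n$, $\mathfrak{pgl}_n$ and $\mathfrak{psl}_n$ with $p\mid n$ was anticipated in \cite{PT}.

The arguments of \cite{T} start from Veldkamp's description of $Z$ as a tensor product, which is false in general \cite{B2}. We keep three ideas from \cite{T}: the untwisted action of $G$, the covering of an open part of $\cZ$ with group the Weyl group, and the use of leading terms together with Nagata's lemma. However, we construct the covering directly from baby Verma modules, and we test primality in $U$ instead of in the associated graded algebra of $Z$. For $\SO_{2n+1}$ in characteristic $2$ there are no regular semisimple linear forms and this method does not apply. In that case we find equations for $\cZ$ and show that, outside codimension two, it is an affine space bundle over a homogeneous space with Picard group $\ZZ/2$.

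Section~\ref{s.prelim} reduces the problems to two cases and prepares the ground for each. Section~\ref{s.rat} deals with (A). Section~\ref{s.ufd} deals with (B) and with the height one primes of $U$.

\section{Preliminaries}\label{s.prelim}

We fix a split $\F_p$-form of $G$, with Frobenius endomorphism $\Fr$, and a split maximal torus $T$ with Lie algebra $\ft$. Let $\Sigma$ be the root system, with a chosen set of positive roots, and let $W$ be the Weyl group. For $\alpha\in\Sigma$ put $h_\alpha=d\alpha^\vee(1)\in\ft(\F_p)$. We choose $\F_p$-rational root vectors $e_\alpha$ with $[e_\alpha,e_{-\alpha}]=h_\alpha$; they satisfy $e_\alpha^{[p]}=0$. Elements of $\ft^*$ are extended to $\Lie(G)$ by zero on the root vectors.

\subsection{The two cases}\label{ss.cases}
It is convenient to allow central quotients. Let $\z$ be a restricted subalgebra of $\ft$ on which all $d\alpha$ vanish. It is defined over $\F_p$ and fixed pointwise by $G$. From now on
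$$\g=\Lie(G)/\z=\n^-\oplus\h\oplus\n^+,\qquad \h=\ft/\z,$$
and $U$, $Z$, $\cZ$ refer to this Lie algebra. The image of $h_\alpha$ in $\h$ is denoted by $\bar h_\alpha$. We shall study two cases:
\begin{enumerate}
\item[(R)] $\bar h_\alpha\ne0$ for all $\alpha\in\Sigma$.
\item[(O)] $p=2$, $G=\SO_{2n+1}$ with $n\geq1$, and $\z=0$.
\end{enumerate}
Here $\SO_{2n+1}$ is the adjoint group of type $B_n$, so $\SO_3={\rm PGL}_2$. In case (O) we have $h_\alpha=0$ for the short roots (for both roots if $n=1$). Let $m=m(G)$ be the number of irreducible components of $\Sigma$ which contain a root with $h_\alpha=0$. The following well-known fact shows that this is the number $m$ of the introduction.

\begin{lemma}\label{lem.dec}
If $p\neq2$, then $m=0$. In general $G\cong G_0\times G_1\times\dots\times G_m$, where $\Lie(G_0)$ satisfies {\rm(R)} and $G_1,\dots,G_m$ are as in {\rm(O)}.
\end{lemma}

\begin{proof}
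Suppose that $\alpha^\vee=py$ with $y\in X_*(T)$. Since $\langle\alpha,\alpha^\vee\rangle=2$, we get $p=2$. All $\langle\beta,\alpha^\vee\rangle$ are then even, so $\alpha$ is a short root of a component of type $B_n$, $n\geq1$. The $W$-conjugates of $y$ span the coweight lattice of this component. Hence $X_*(T)$ is the direct sum of this lattice and the annihilator of the component, and the root datum splits off that of $\SO_{2n+1}$. Now use induction.
\end{proof}

In case (R) we need an element $\rho\in\ft^*(\F_p)$ with $\rho(h_\alpha)=1$ for all simple $\alpha$. If $p\neq 2$ we take $\rho=\frac12\sum_{\alpha>0}d\alpha$. If $p=2$, such an element exists when the derived group of $G$ is simply connected. We can arrange this by replacing $G$ by a central extension by a torus and $\z$ by its preimage, which does not change $\g$. The dot action $w\dt\lambda=w(\lambda+\rho)-\rho$ preserves $\h^*\subseteq\ft^*$, because $s_\alpha\dt\lambda=s_\alpha\lambda-d\alpha$ for $\alpha$ simple. We put
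$$\g^*_\rho=\rho+\g^*=\{\chi\in\Lie(G)^*\mid \chi|_\z=\rho|_\z\}.$$
This is an affine space of dimension $\dim\g$ on which the original group acts. It equals $\g^*$ if $p\neq2$, and also if the original group has simply connected derived group and $\z=0$.

\subsection{The $p$-centre and the star action}\label{ss.pcentre}
We identify $S(\g)$ with $k[\g^*]$ and $S(\h)$ with $k[\h^*]$. Let $\eta:S(\g)\to Z$ be the $k$-algebra homomorphism with $\eta(x)=x^p-x^{[p]}$ for $x\in\g(\F_p)$. It is an isomorphism onto the $p$-centre $Z_p$, and $U$ is free of rank $p^{\dim\g}$ over $Z_p$. Let $\pi:\cZ\to\g^*$ be the corresponding finite morphism. For $\chi\in\g^*$ let $U_\chi$ be the quotient of $U$ by the ideal generated by the elements $\eta(x)-\chi(x)$, $x\in\g$.

Since $\Lie(G)$ kills $Z$, the kernel of $\Fr$ acts trivially on $Z$. So there is a unique algebraic action $\star$ of $G$ on $Z$ with $\Fr(g)\star z=g\cdot z$. This is the \emph{star action} of \cite{T}. The $p$-semilinearity of $x\mapsto x^p-x^{[p]}$ gives $\eta(g\cdot x)=g\star\eta(x)$, so $\pi$ is equivariant for the star action on $\cZ$. The invariants in $Z$ for either action are $U^G$.

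The restriction of $\eta$ to $S(\h)$ is the comorphism of the map $\xi:\h^*\to\h^*$ given by
$$\xi(\lambda)(h)=\lambda(h)^p-\lambda(h),\qquad h\in\h(\F_p).$$
This map is finite \'etale, and its fibres are the cosets of $\h^*(\F_p)$.

\subsection{Restriction maps and leading terms}\label{ss.gr}
Let $\Phi:S(\g)\to S(\h)$ be the restriction of functions, and let $\Psi:U\to U(\h)=S(\h)$ be the projection along $\n^-U+U\n^+$. This subspace is stable under multiplication by $Z$ and under left multiplication by $\h$. Hence $\Psi|_Z$ is an algebra homomorphism, and
\begin{equation}\label{eq.eta}
\Psi\circ\eta=\eta\circ\Phi .
\end{equation}
We write $\gr u\in S(\g)$ for the leading term of a nonzero $u\in U$ in the PBW filtration. If $\Phi$ is injective on $S(\g)^G$, then the PBW theorem gives
\begin{equation}\label{eq.gr}
\Psi(u)\neq0\quad\text{and}\quad\gr\Psi(u)=\Phi(\gr u)\qquad\text{for all nonzero }u\in U^G.
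\end{equation}

The centre of $G$ acts trivially on $\g^*$ and on $\g^*_\rho$, and the derived group has no nontrivial characters. So on these spaces every semi-invariant polynomial is invariant. As $G$ is connected, the irreducible factors of an invariant polynomial are therefore invariant.

\subsection{Regular semisimple linear forms}
Assume (R). Let $A$ be either $\g^*$ or $\g^*_\rho$, and put
$$\fa=A\cap\ft^*,\qquad \fa_\reg=\{\lambda\in\fa\mid\lambda(h_\alpha)\neq0\text{ for all }\alpha\},\qquad A_\rss=G\cdot\fa_\reg.$$
By (R), $\fa_\reg$ is nonempty. The group $W$ acts freely on $G/T\times\fa_\reg$ by $w(gT,\lambda)=(gw^{-1}T,w\lambda)$. The next lemma is standard for $A=\g^*$; compare \cite[\S3]{KW} and \cite[1.3]{T}.

\begin{lemma}\label{lem.rss}
An element of $G$ which maps a point of $\fa_\reg$ into $\fa_\reg$ normalises $T$. The map $\varphi:G/T\times\fa_\reg\to A$, $(gT,\lambda)\mapsto g\lambda$, is \'etale and induces an isomorphism $(G/T\times\fa_\reg)/W\cong A_\rss$. There is an invariant polynomial $F$ on $A$ with $A_\rss=\{F\neq0\}$, and $A_\rss\cap\fa=\fa_\reg$.
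\end{lemma}

\begin{proof}
For $\lambda\in\fa$ the form $e_\alpha\cdot\lambda$ has $T$-weight $\alpha$ and takes the value $-\lambda(h_\alpha)$ on $e_{-\alpha}$. So the stabiliser of $\lambda$ in $\Lie(G)$ is $\ft$ if and only if $\lambda\in\fa_\reg$. In that case $d\varphi$ is bijective at $(T,\lambda)$, and the identity component of $G_\lambda$ is $T$. This proves the first and last assertions. It also shows that $\varphi$ is \'etale and that its fibres are the $W$-orbits. The induced map on the quotient is \'etale and injective, hence an open immersion. Its image is affine and $G$-stable, so the complement is empty or a $G$-stable hypersurface. A reduced equation for it is invariant by Subsection~\ref{ss.gr}.
\end{proof}

In particular $\Phi$ is injective on $S(\g)^G$, and \eqref{eq.gr} holds in case (R).

\subsection{Baby Verma modules}
We still assume (R), and put
$$\h^*_\gen=\xi^{-1}(\h^*_\reg)=\{\lambda\in\h^*\mid\lambda(h_\alpha)\notin\F_p\text{ for all }\alpha\},\qquad\cZ_\rss=\pi^{-1}(\g^*_\rss).$$
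Let $\lambda\in\h^*_\gen$ and $\chi=\xi(\lambda)$. For a positive system $\Pi\subseteq\Sigma$, let $M^\Pi(\lambda)$ be the $U_\chi$-module induced from the character $\lambda$ of $\h\oplus\bigoplus_{\alpha\in\Pi}ke_\alpha$. It is free of rank one over the restricted enveloping algebra of $\bigoplus_{\alpha\in\Pi}ke_{-\alpha}$. We omit $\Pi$ when it is our chosen positive system. The next lemma goes back to Rudakov \cite{R} and Friedlander and Parshall \cite{FP}. We include a proof because we need it for all $p$.

\begin{lemma}\label{lem.verma}
\begin{enumerate}[\rm(i)]
\item If $\alpha$ is simple in $\Pi$, then $M^\Pi(\lambda)\cong M^{s_\alpha\Pi}(\lambda+d\alpha)$.
\item For $\chi\in\h^*_\reg$ the algebra $U_\chi$ is semisimple. The $M(\lambda)$ with $\xi(\lambda)=\chi$ are pairwise non-isomorphic and are all its simple modules.
\item $U$ is an Azumaya algebra over the open set $\cZ_\rss$.
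\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ be the canonical generator of $M^\Pi(\lambda)$. The vector $v'=e_{-\alpha}^{p-1}v$ has weight $\lambda+d\alpha$ and is killed by $e_{-\alpha}$. It is also killed by the $e_\beta$ with $\beta\in\Pi\setminus\{\alpha\}$, since their span is normalised by $e_{-\alpha}$. Moreover
$$e_\alpha^{p-1}v'=(p-1)!\prod_{i=0}^{p-2}(\lambda(h_\alpha)-i)\,v\neq0 .$$
So there is a surjection $M^{s_\alpha\Pi}(\lambda+d\alpha)\to M^\Pi(\lambda)$, and the dimensions agree.

(ii) Repeated use of (i) shows that $M(\lambda)$ is also induced from the opposite positive system. So it is free of rank one over the restricted enveloping algebra of $\n^+$, which is a local Frobenius algebra. Its space of $\n^+$-invariants is therefore the line $kv$. Every nonzero submodule contains this line, so $M(\lambda)$ is simple, and $\lambda$ is determined as the weight of the line. We have found $p^{\dim\h}$ simple modules of dimension $p^{\dim\n^+}$, and $\dim U_\chi=p^{\dim\h+2\dim\n^+}$. This proves (ii).

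(iii) By (ii) and conjugation, $U_\chi$ is semisimple for all $\chi\in\g^*_\rss$. Hence $U[\eta(F)^{-1}]$ is separable over $Z_p[\eta(F)^{-1}]$, where $F$ is the polynomial of Lemma~\ref{lem.rss} for $A=\g^*$. A separable algebra is Azumaya over its centre. For both facts see \cite[Ch.~II]{DI}.
\end{proof}

\subsection{Odd orthogonal groups in characteristic $2$}\label{ss.so}
Assume (O). Let $V$ be the space with basis $y_{-n},\dots,y_n$ and quadratic form
$$Q\Big(\sum_j c_jy_j\Big)=c_0^2+\sum_{j\geq1}c_jc_{-j},$$
so that $G=\SO(V,Q)$. The polar form $\omega$ of $Q$ is alternating with radical $ky_0$. We let $x\wedge y$ act on $V$ by $z\mapsto\omega(y,z)x+\omega(x,z)y$. This embeds $\bigwedge^2V$ equivariantly in $\g$, and the embedding is onto by dimension. The elements $h_j=y_j\wedge y_{-j}$, $1\le j\le n$, come from the standard basis of $X_*(T)$, and the other $y_i\wedge y_j$ with $i\ne j$ are root vectors. Thus $\g^*$ is the space of alternating forms on $V$.

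For $\beta\in\g^*$ let $\pf(\beta)\in V$ be the vector whose $j$-th coordinate is the Pfaffian of the matrix of $\beta$ with row and column $j$ deleted. It lies in the radical of $\beta$, and $\pf$ is ${\rm SL}(V)$-equivariant. Write
$$\pf(\beta+t\omega)=\sum_{i=0}^nv_i(\beta)\,t^{n-i},\qquad v_{n+1}=0,\qquad q_i(\beta)=Q(v_i(\beta)).$$
Then $v_0=y_0$, the $q_i$ lie in $S(\g)^G$, and
\begin{equation}\label{eq.chain}
\beta(v_i,-)=\omega(v_{i+1},-)\qquad(0\le i\le n).
\end{equation}
Chains of this kind were used by Xue \cite{X} to classify the nilpotent orbits in $\g^*$. From \eqref{eq.chain} we get $\omega(v_{i+1},v_j)=\omega(v_i,v_{j+1})$, and by iteration $\omega(v_i,v_j)=0$ for all $i,j$. For $\beta\in\ft^*$ we have $\pf(\beta+t\omega)=\prod_j(t+\beta(h_j))\,y_0$. So, if $E_i$ is the $i$-th elementary symmetric polynomial,
\begin{equation}\label{eq.q}
\Phi(q_i)=E_i(h_1,\dots,h_n)^2\qquad(1\le i\le n).
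\end{equation}

Let $\g^*_\reg$ be the open set where $v_0,\dots,v_n$ are linearly independent. Define
$$\cY={\rm Spec}\ S(\g)[a_1,\dots,a_n]/(a_1^2-q_1,\dots,a_n^2-q_n).$$
The projection $\cY\to\g^*$ is a finite flat homeomorphism. Let $\cY_\reg$ be the preimage of $\g^*_\reg$.

Finally, let $\cF$ be the scheme of all $(w_1,\dots,w_n)\in V^n$ such that $y_0,w_1,\dots,w_n$ are linearly independent and $Q(w_i)=\omega(w_i,w_j)=0$ for all $i,j$. By the Jacobian criterion it is smooth of dimension $\dim\g-\binom{n+1}2$, and by Witt's theorem $G$ acts transitively on it. If $L$ is the span of $y_0,w_1,\dots,w_n$, then the forms $\omega(w_i,-)$ span the annihilator of $L$. Hence
\begin{equation}\label{eq.L}
\{X\in\g\mid XL=0\}=\textstyle\bigwedge^2L,
\end{equation}
which has dimension $\binom{n+1}2$. So the orbit maps are separable and $\cF\cong G/R$, where $R$ is the unipotent radical of the parabolic subgroup $P$ stabilising $\langle y_1,\dots,y_n\rangle$.

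\begin{lemma}\label{lem.Y}
\begin{enumerate}[\rm(i)]
\item $\cY_\reg$ is a torsor under a vector bundle over $\cF\times\mathbb A^n$.
\item $\cY$ is a normal rational variety, $\cY\setminus\cY_\reg$ has codimension at least $2$, and $\Cl(\cY)\cong\ZZ/2$.
\item The stabiliser $\g_\beta$ of any $\beta\in\g^*_\reg$ has dimension $n$.
\item $\Phi$ is injective on $S(\g)^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $(w,a)\in\cF\times\mathbb A^n$ put $v_0'=y_0$ and $v'_i=w_i+a_iy_0$ for $1\le i\le n$, and put $v'_{n+1}=0$. Let $\cE$ be the scheme of triples $(w,a,\beta)$ with $\beta(v'_i,-)=\omega(v'_{i+1},-)$ for $0\le i\le n$. These equations prescribe $\beta$ on $L\times V$, and the prescribed values vanish on $L\times L$. So $\cE$ is a torsor under the vector bundle $\bigwedge^2(V/L)^*$ over $\cF\times\mathbb A^n$. In particular it is smooth.

The formula $w_i=v_i(\beta)+a_iy_0$ defines a morphism $\cY_\reg\to\cE$, because $Q(w_i)=q_i(\beta)+a_i^2=0$. Conversely, let $(w,a,\beta)\in\cE$. Over $k(t)$ the form $\beta+t\omega$ has rank $2n$, and both $\sum v'_it^{n-i}$ and $\pf(\beta+t\omega)$ lie in its radical. The first vector has linearly independent coefficients, so its coordinates are coprime. Hence the second is a polynomial multiple of the first. They have the same degree and leading coefficient, so $v_i(\beta)=v_i'$ for all $i$. As $\cE$ is reduced, $(w,a,\beta)\mapsto(\beta,a)$ is a morphism $\cE\to\cY_\reg$, and it is inverse to the previous one.

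(ii) The map $\cF\to G/P$ is a ${\rm GL}_n$-torsor, so $\cF$ and $\cY_\reg$ are rational. Since $G$ is semisimple, the invertible regular functions on $G$ are constant. The same then holds on $\cF$ and, by (i), on $\cY_\reg$. Therefore $\g^*\setminus\g^*_\reg$ contains no hypersurface. Being finite and flat over $\g^*$, the scheme $\cY$ is Cohen--Macaulay. It is irreducible and smooth in codimension one, so it is a normal variety. The maps $\cY_\reg\to\cF$ and $G\to\cF$ are Zariski locally trivial with affine spaces as fibres. Thus
$$\Cl(\cY)\cong\Pic(\cY_\reg)\cong\Pic(\cF)\cong\Pic(G).$$
The Picard group of a semisimple group is the quotient of the weight lattice by the character group of $T$ \cite{FI}, and here this is $\ZZ/2$.

(iii) By equivariance $\g_\beta$ kills every $v_i=v_i(\beta)$. So by \eqref{eq.L} it lies in $\bigwedge^2L$, where $L=\langle v_0,\dots,v_n\rangle$. Put $\phi_i=\omega(v_i,-)$. Then $\phi_0=\phi_{n+1}=0$, and $\phi_1,\dots,\phi_n$ is a basis of $(V/L)^*$. By \eqref{eq.chain},
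$$(v_i\wedge v_j)\cdot\beta=\phi_{i+1}\wedge\phi_j+\phi_i\wedge\phi_{j+1}\qquad(0\le i<j\le n).$$
Induction on $i$ shows that the map $\bigwedge^2L\to\bigwedge^2(V/L)^*$, $X\mapsto X\cdot\beta$, is onto. Its kernel has dimension $\binom{n+1}2-\binom n2=n$.

(iv) By (iii) the orbits in $\g^*_\reg$ have codimension at most $n$, so $S(\g)^G$ has transcendence degree at most $n$. By \eqref{eq.q} the $\Phi(q_i)$ are algebraically independent. Hence a nonzero invariant $f$ satisfies an equation $\sum_j c_j(q_1,\dots,q_n)f^j=0$ with $c_0\neq0$. Applying $\Phi$ shows that $\Phi(f)\ne0$.
\end{proof}

\section{Rationality}\label{s.rat}

We begin with case (R). Under the standard hypotheses the following theorem is \cite[Thm.~1]{T}.

\begin{theorem}\label{thm.R}
Assume {\rm(R)}. Then $\cZ_\rss$, with the star action, is $G$-equivariantly isomorphic to the open subset $G\cdot(\rho+\h^*_\gen)$ of the affine space $\g^*_\rho$. In particular $\cZ$ is rational. If $p\ne2$, or if $\z=0$ and the derived group of $G$ is simply connected, then $\cZ$ is equivariantly birational to $\g^*$.
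\end{theorem}

\begin{proof}
Let $\sigma:\h^*\to\cZ$ be the morphism with comorphism $\Psi|_Z$. By \eqref{eq.eta} we have $\pi\circ\sigma=\xi$. Let $\lambda\in\h^*_\gen$ and let $v$ be the generator of $M(\lambda)$. For $z\in Z$ we have $zv\in\Psi(z)(\lambda)v+\n^-M(\lambda)$, and $v\notin\n^-M(\lambda)$. So $\sigma(\lambda)$ is the central character of the simple module $M(\lambda)$. Over the Azumaya locus, simple modules correspond bijectively to central characters. Lemma~\ref{lem.verma} therefore shows that $\sigma$ maps $\h^*_\gen$ bijectively onto $\pi^{-1}(\h^*_\reg)$.

Twisting $M(\lambda)$ by an element of $T$ does not change its isomorphism class. Let $\alpha$ be simple and let $\Pi$ be the chosen positive system. Twisting $M(\lambda)$ by an $\F_p$-rational representative of $s_\alpha$ gives $M^{s_\alpha\Pi}(s_\alpha\lambda)$, which is $M(s_\alpha\dt\lambda)$ by Lemma~\ref{lem.verma}(i). Since $\Fr$ maps $T$ onto $T$ and fixes these representatives, we obtain
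\begin{equation}\label{eq.W}
g\star\sigma(\lambda)=\sigma(w\dt\lambda)\qquad\text{whenever $g\in N_G(T)$ represents $w\in W$.}
\end{equation}
So there is a surjective $G$-equivariant morphism
$$\psi:G/T\times\h^*_\gen\to\cZ_\rss,\qquad(gT,\lambda)\mapsto g\star\sigma(\lambda).$$
It is constant on the orbits of the action $w(gT,\lambda)=(gw^{-1}T,w\dt\lambda)$.

Suppose that $g\star\sigma(\lambda)=\sigma(\mu)$ with $\lambda,\mu\in\h^*_\gen$. Then $g\,\xi(\lambda)=\xi(\mu)$, so by Lemma~\ref{lem.rss} $g$ represents some $w\in W$. Now \eqref{eq.W} and the injectivity of $\sigma$ on $\h^*_\gen$ give $\mu=w\dt\lambda$. Thus the fibres of $\psi$ are the $W$-orbits. Moreover $\pi\circ\psi=\varphi\circ({\rm id}\times\xi)$ is \'etale, so $\psi$ is separable. Since $\cZ$ is normal, Zariski's main theorem shows that $\psi$ induces an isomorphism
\begin{equation}\label{eq.quot}
(G/T\times\h^*_\gen)/W\cong\cZ_\rss.
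\end{equation}

Translation by $\rho$ carries the dot action to the ordinary action. It maps $\h^*_\gen$ onto an open $W$-stable subset of $\fa_\reg$, where $\fa=\g^*_\rho\cap\ft^*$. Lemma~\ref{lem.rss}, applied to $A=\g^*_\rho$, now identifies the left hand side of \eqref{eq.quot} with the open subset $G\cdot(\rho+\h^*_\gen)$. In the situation of the last assertion we have $\g^*_\rho=\g^*$.
\end{proof}

In case (O) we can determine the whole of $Z$.

\begin{proposition}
Assume {\rm(O)}. There are $u_1,\dots,u_n\in U^G$ with $u_i^2=\eta(q_i)$, and their squarefree monomials form a basis of $Z$ over $Z_p$. Thus $\cZ\cong\cY$ over $\g^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.Y}(iv) and \eqref{eq.gr}, $\Psi$ is injective on $U^G$. We first find $u_i\in U^G$ with
\begin{equation}\label{eq.u}
\Psi(u_i)=E_i(h_1^2+h_1,\dots,h_n^2+h_n).
\end{equation}
Their existence also follows from Shi's Harish-Chandra isomorphism over arbitrary rings \cite{Sh}, but here is a direct argument.

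Let $U_{(2)}\subseteq U_{\mathbb Q}$ be the enveloping algebras of the Lie algebra of the split group $\SO_{2n+1}$ over $\ZZ_{(2)}$ and over $\mathbb Q$. In characteristic $0$ the half sum of the positive roots has coordinates $n-j+\frac12$. The polynomials
$$c_j=(h_j+n-j+\tfrac12)^2-\tfrac14=(h_j+n-j)(h_j+n-j+1)$$
have integer coefficients and reduce to $h_j^2+h_j$ modulo $2$. Harish-Chandra's theorem provides an invariant $\tilde u_i\in U_{\mathbb Q}$ with $\Psi(\tilde u_i)=E_i(c_1,\dots,c_n)$. Let $d\geq0$ be minimal with $2^d\tilde u_i\in U_{(2)}$. If $d>0$, then the reduction of $2^d\tilde u_i$ is a nonzero element of $U^G$ killed by $\Psi$, which is impossible. So $d=0$, and the reduction $u_i$ of $\tilde u_i$ satisfies \eqref{eq.u}.

By \eqref{eq.eta}, \eqref{eq.q} and \eqref{eq.u}, the invariants $u_i^2$ and $\eta(q_i)$ have the same image under $\Psi$, so they are equal. Hence $\eta$ extends to a homomorphism $k[\cY]\to Z$ with $a_i\mapsto u_i$. It is injective, since $k[\cY]$ is a domain which is finite over $S(\g)$. The ring $k[\cY]$ is normal and has rank $2^n$ over $S(\g)$, and $Z$ is integral over it. So it remains to show that $Z$ has rank at most $2^n$ over $Z_p$.

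We have $\gr Z\subseteq S(\g)^\g$, and $\gr Z_p$ is the algebra of squares in $S(\g)$. Comparing the growth of the filtered pieces, we see that the rank of $Z$ is at most $[K^\g:K^2]$, where $K=k(\g^*)$ and $K^2$ is its subfield of squares. The elements of a $2$-basis of $K^\g$ over $K^2$ have $K$-linearly independent differentials. These differentials vanish on the vector fields coming from $\g$, which by Lemma~\ref{lem.Y}(iii) span a subspace of codimension $n$ in ${\rm Der}_k(K)$. So the $2$-basis has at most $n$ elements, and $[K^\g:K^2]\le2^n$.
\end{proof}

\begin{theorem}\label{thm.rat}
For every connected reductive group $G$ over $k$, the Zassenhaus variety of $\Lie(G)$ is rational.
\end{theorem}

\begin{proof}
The centre of a tensor product of $k$-algebras is the tensor product of the centres. So Lemma~\ref{lem.dec} expresses $\cZ$ as the product of the Zassenhaus varieties of the $\Lie(G_i)$. These are rational by Theorem~\ref{thm.R}, the Proposition and Lemma~\ref{lem.Y}(ii).
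\end{proof}

\begin{remarks}
1. For $p=2$ one cannot always replace $\g^*_\rho$ by $\g^*$ in Theorem~\ref{thm.R}, even birationally. Let $G$ be adjoint of type $E_7$ and $\z=0$. The central element $w_0=-1$ of $W$ acts trivially on $\ft^*$. Its dot action is translation by $\sum_{\alpha>0}d\alpha$, which is nonzero because the sum of the positive roots is not divisible by $2$ in the root lattice. By Lemma~\ref{lem.rss} and \eqref{eq.quot}, the generic stabilisers in $\g^*$ and in $\cZ$ are then not conjugate. We have not decided for exactly which groups in characteristic $2$ the replacement is possible. The group ${\rm PGL}_6$ is one undecided case.

2. In case (O), $\cZ$ is never equivariantly birational to $\g^*$. Indeed, $\cY_\reg$ maps equivariantly to $G/P$. Suppose that $\beta\mapsto M$ were an equivariant rational map from $\g^*$ to the variety $G/P$ of totally singular $n$-spaces. Then $M$ would be stable under $v_0\wedge v_1\in\g_\beta$, which forces $v_1\in M^\perp=M\oplus ky_0$. So $q_1=Q(v_1)$ would be a square in $k(\g^*)$. This is impossible, since $k[\cY]$ is a domain.
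\end{remarks}

\section{Unique factorisation}\label{s.ufd}

We need two more lemmas for case (R). For $\z=0$ the first is known, see \cite{KW} and \cite{Sh}. It follows quickly from \eqref{eq.quot} for any $\z$.

\begin{lemma}\label{lem.HC}
Assume {\rm(R)}. Then $\Psi$ maps $U^G$ isomorphically onto $S(\h)^{W\dt}$.
\end{lemma}

\begin{proof}
By \eqref{eq.quot}, pullback along $\sigma$ is an isomorphism $k[\cZ_\rss]^G\to k[\h^*_\gen]^{W\dt}$, and it extends $\Psi|_{U^G}$. Let $f\in k[\cZ_\rss]^G$ correspond to an element of $S(\h)^{W\dt}$. We must show that $f\in Z$.

Every $\lambda\in\h^*$ is fixed by $T$. So its orbit under a Borel subgroup containing $T$ is the orbit of a unipotent group, and hence closed. It follows that $G\lambda$ is closed. Invariants separate closed orbits, so the homogeneous invariants of positive degree have no common zero in $\h^*\setminus\{0\}$. Thus $S(\h)$ is finite over $\Phi(S(\g)^G)$. As $\xi$ is finite, \eqref{eq.eta} shows that $S(\h)$ is also finite over $\Psi(\eta(S(\g)^G))$. Hence $f$ is integral over $\eta(S(\g)^G)$. Since $Z$ is normal, $f\in Z$.
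\end{proof}

Put $\ell_\alpha=\bar h_\alpha+\rho(h_\alpha)\in S(\h)$. Then $w\dt\ell_\alpha=\ell_{w\alpha}$. In small characteristic many of the $\bar h_\alpha$ can be proportional, and we have to control this.

\begin{lemma}\label{lem.par}
Assume {\rm(R)}. If $\alpha$ and $\beta$ are $W$-conjugate roots with $k\bar h_\alpha=k\bar h_\beta$, then $\ell_\beta=\pm\ell_\alpha$.
\end{lemma}

\begin{proof}
Write $\bar h_\beta=c\bar h_\alpha$ with $c\in\F_p^\times$. Suppose first that $p\neq2$. The two roots have the same length, so $d\alpha(h_\beta)=d\beta(h_\alpha)$. Therefore
$$2=d\beta(h_\beta)=c\,d\beta(h_\alpha)=c\,d\alpha(h_\beta)=2c^2,$$
and $c=\pm1$. Since $\rho$ vanishes on $\z$, we get $\ell_\beta=c\ell_\alpha$.

Now let $p=2$. Then $h_\beta-h_\alpha\in\z$, and we must show that $\rho$ kills this element. We may assume $\beta\ne\pm\alpha$. As $W$ fixes $\z$ pointwise, we may replace $\alpha,\beta$ by $w\alpha,w\beta$. So by \cite[VI.1.7, Prop.~24]{Bou} we may assume that $\alpha$ is simple and $\beta^\vee=a\alpha^\vee+b\gamma^\vee$ for another simple root $\gamma$. If $a$ and $b$ were both even, then $\bar h_\beta=0$. If both were odd, then $\bar h_\gamma=\bar h_\beta-\bar h_\alpha=0$. So (R) forces $a+b$ to be odd, and $\rho(h_\beta)=1=\rho(h_\alpha)$.
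\end{proof}

\begin{theorem}\label{thm.cl}
\begin{enumerate}[\rm(i)]
\item If {\rm(R)} holds, then $Z$ is a unique factorisation domain.
\item If $\g=\Lie(G)$ for an arbitrary connected reductive group $G$, then $\Cl(Z)\cong(\ZZ/2)^{m(G)}$. So $Z$ is a unique factorisation domain unless $p=2$ and $G$ has a direct factor $\SO_{2n+1}$, $n\geq1$, in which case it is not.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For each $W$-orbit $\Gamma\subseteq\Sigma$ choose $\Gamma'\subseteq\Gamma$ such that each line $k\bar h_\alpha$, $\alpha\in\Gamma$, comes from exactly one element of $\Gamma'$. Put $\epsilon=2$ if $p\neq2$ and $\epsilon=1$ if $p=2$. For $a\in\F_p$ define
$$H_{\Gamma,a}=\prod_{\alpha\in\Gamma'}(\ell_\alpha^\epsilon-a^\epsilon).$$
By Lemma~\ref{lem.par} this polynomial is invariant under the dot action. By Lemma~\ref{lem.HC} it equals $\Psi(f_{\Gamma,a})$ for some $f_{\Gamma,a}\in U^G$. Let $\Delta$ be the product of all the $f_{\Gamma,a}$.

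Let $F$ be the polynomial of Lemma~\ref{lem.rss} for $A=\g^*$. Both $\Psi(\Delta)$ and $\Psi(\eta(F))=\eta(\Phi(F))$ have zero set $\h^*\setminus\h^*_\gen$. So each divides a power of the other in $S(\h)$, and hence in $S(\h)^{W\dt}$. By Lemma~\ref{lem.HC},
$$Z[\Delta^{-1}]=Z[\eta(F)^{-1}]=k[\cZ_\rss].$$
By Theorem~\ref{thm.R} this is the coordinate ring of an affine open subset of an affine space, so it is factorial. Nagata's lemma \cite[Lem.~19.20]{E} says that a noetherian domain is factorial if it becomes factorial on inverting a product of prime elements. It therefore suffices to show that each $f=f_{\Gamma,a}$ is prime in $Z$.

By \eqref{eq.gr} we have $\Phi(\gr f)=\prod_{\alpha\in\Gamma'}\bar h_\alpha^\epsilon$. We claim that this is irreducible in $S(\h)^W$. Since $W$ permutes the lines $k\bar h_\alpha$, $\alpha\in\Gamma'$, transitively, an invariant divisor is a scalar multiple of $\prod_{\alpha\in\Gamma'}\bar h_\alpha^j$ for some $0\le j\le\epsilon$. If $p\neq2$, then $\h=k\bar h_\alpha\oplus\ker d\alpha$, so $\bar h_\alpha$ divides any $s_\alpha$-invariant polynomial to an even order. Hence $j\in\{0,\epsilon\}$ for every $p$, which proves the claim.

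The irreducible factors of $\gr f$ in $S(\g)$ are homogeneous invariants, by Subsection~\ref{ss.gr}. Their images under $\Phi$ are nonconstant elements of $S(\h)^W$. So the claim shows that $\gr f$ is irreducible in $S(\g)$. Then $\gr(U/fU)=S(\g)/(\gr f)$ is a domain, and hence so is $U/fU$. Since $U$ is a domain, $fU\cap Z=fZ$. Thus $Z/fZ$ embeds in $U/fU$, and $f$ is prime.

(ii) For normal varieties $X$ and $X'$ with $X$ rational, the natural map $\Cl(X)\oplus\Cl(X')\to\Cl(X\times X')$ is bijective. It is surjective because $X$ has an open subset isomorphic to an open subset of some $\mathbb A^d$, and $\Cl(\mathbb A^d\times X')=\Cl(X')$. Injectivity follows by restricting line bundles on the product of the smooth loci to the slices through a point.

Now apply this to the decomposition of Lemma~\ref{lem.dec}. All the factors of $\cZ$ are rational. The factor belonging to $G_0$ has trivial class group by (i). Each of the others has class group $\ZZ/2$, by the Proposition and Lemma~\ref{lem.Y}(ii).
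\end{proof}

Under the standard hypotheses, Tange deduced that the height one primes of $U$ have central generators \cite[\S3]{T}. In general one has to allow normal elements, that is, elements $s$ with $sU=Us$. The link with the class group comes from the classical correspondence between automorphisms of an Azumaya algebra and line bundles \cite[Ch.~II]{DI}.

\begin{corollary}
Assume that $\g=\Lie(G)$ for an arbitrary connected reductive group $G$, or that {\rm(R)} holds. Then every height one prime of $U$ is generated by a normal element. All of them have central generators if and only if {\rm(R)} holds.
\end{corollary}

\begin{proof}
Write $\g=\g_0\oplus\g_1\oplus\dots\oplus\g_m$, where $\g_0$ satisfies (R) and the other summands are as in (O). We have $m=0$ exactly when $\g$ satisfies (R). Let $U_i$ and $Z_i$ be the corresponding tensor factors of $U$ and $Z$.

\emph{Step 1: in case {\rm(O)}, $U$ is Azumaya over $\cY_\reg$.} By Lemma~\ref{lem.Y}(i), the fibres of $(q_1,\dots,q_n):\g^*_\reg\to\mathbb A^n$ are irreducible of codimension $n$ in $\g^*$. By Lemma~\ref{lem.Y}(iii), each of them is a single $G$-orbit. For $\nu\in V^*$ with $\nu(y_0)=0$, the map $x\mapsto x+\nu(x)y_0$ preserves $\omega$ and has determinant $1$. So it induces an automorphism of the restricted Lie algebra $\g=\bigwedge^2V$, and this changes $q_i(\beta)$ into $q_i(\beta)+\nu(v_i(\beta))^2$. Together with $G$, these automorphisms therefore generate a group which is transitive on $\g^*_\reg$. It is stable under Frobenius and acts on $Z_p$ through Frobenius, and $\pi$ is bijective. Hence ${\rm Aut}(U)$ moves any point of $\cY_\reg$ to any other. The Azumaya locus is open, nonempty and ${\rm Aut}(U)$-stable, so it contains $\cY_\reg$.

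\emph{Step 2: localisation.} Let $\q$ be a height one prime of $Z$. If $\q$ contains one of the elements $f=f_{\Gamma,a}\in Z_0$, then $U/fU$ is a domain, as above, and $\q=fZ$. Otherwise $U_\q$ is Azumaya, by Step~1 and Lemmas~\ref{lem.verma}(iii) and~\ref{lem.Y}(ii). In both cases $U_\q/\q U_\q$ is simple. Since $U$ is free over $Z_p$, we also have $U=\bigcap_\q U_\q$.

\emph{Step 3: divisors of normal elements.} For $1\le i\le m$, the invariant linear form $\theta_i(x\wedge y)=\omega(x,y)$ is a nonzero character of $\g_i$. We extend it by zero to $\g$. Let $\Theta\cong(\ZZ/2)^m$ be the additive group generated by the $\theta_i$. For $\theta\in\Theta$ let $\tau_\theta$ be the automorphism $x\mapsto x+\theta(x)$, $x\in\g$, of $U$. It is the identity on $U_0$. For $i\ge1$ it fixes the generators $h_j^2+h_j$ and $e_\alpha^2$ of the $p$-centre of $U_i$, and this $p$-centre contains the square of every element of $Z_i$. So $\tau_\theta$ fixes $Z$ pointwise.

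Each $\tau_\theta$ is inner on each $U_\q$. If $U_\q$ is Azumaya, this is the Skolem--Noether theorem over a local ring. If $\q=fZ$, then $U_\q$ contains the division ring of fractions of $U_1\otimes\dots\otimes U_m$, and we apply Skolem--Noether there.

Let $\mathcal S$ be the group of nonzero $s\in\Frac(U)$ such that conjugation by $s$ is one of the $\tau_\theta$. Then $\mathcal S/\Frac(Z)^\times\cong\Theta$. For $s\in\mathcal S$ and each $\q$ we can write $s\in c_\q U_\q^\times$ with $c_\q\in\Frac(Z)^\times$. The valuation $n_\q$ of $c_\q$ at $\q$ depends only on $s$, and it is zero for almost all $\q$. The homomorphism $\dv(s)=\sum n_\q\q$ extends the usual divisor map of $\Frac(Z)^\times$. Its kernel is $U^\times=k^\times$, by Step~2. So it induces an injection $\Theta\to\Cl(Z)$, and this is bijective by Theorem~\ref{thm.cl}. Hence every divisor of $Z$ has the form $\dv(s)$.

\emph{Step 4: conclusion.} Let $I$ be a height one prime of $U$. Then $\q=I\cap Z$ has height one \cite[Thm.~13.8.14]{MR}, and $I=U\cap\q U_\q$ by Step~2. Choose $s\in\mathcal S$ with $\dv(s)=\q$. Intersecting over all height one primes $\q'$ of $Z$ gives
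$$sU=\bigcap_{\q'}sU_{\q'}=U\cap\q U_\q=I.$$
The element $s$ is normal, and it is central if $m=0$.

Conversely, for every height one prime $\q$ of $Z$ the ideal $U\cap\q U_\q$ is a height one prime of $U$ lying over $\q$. If it equals $zU$ with $z\in Z$, then $\q=zZ$. So if all height one primes of $U$ have central generators, then $Z$ is factorial and $m=0$.
\end{proof}

\begin{remarks}
1. Let $G$ be simple and simply connected and let $\z$ be the centre of $\Lie(G)$. Then $h_\alpha\in\z$ only if $p$ divides all the integers $\langle\beta,\alpha^\vee\rangle$. So (R) holds unless $p=2$ and $G$ has type $B_n$, $n\geq1$. With this exception, Theorems~\ref{thm.R} and~\ref{thm.cl}(i) prove (A) and (B) for $\Lie(G)/\z$. This covers $\mathfrak{psl}_n$ for all $n\geq3$ and all $p$, as well as the simple quotients in type $E_6$ for $p=3$ and in type $E_7$ for $p=2$.

2. In case (O) with $n=1$, the Lie algebra has a basis $e,h,f$ with $[h,e]=e$, $[h,f]=f$ and $[e,f]=0$. The Proposition gives $u_1=ef+h^2+h$ and $Z=k[h^2+h,e^2,ef,f^2]$. So $\cZ$ is the product of a line and a quadric cone, in agreement with the exception in \cite{B2}. The prime ideal $eU$ has no central generator.
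\end{remarks}

\end{document}
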